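\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theorembodyfont{\rmfamily}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Discrete little groups\\ of the Bondi--Metzner--Sachs group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
McCarthy's classification of the induced representations of the BMS group leaves open which infinite discrete subgroups of the Lorentz group are little groups. We answer this for every group whose limit set is not the whole sphere and for every lattice, hence for all geometrically finite groups. Every other finitely generated discrete group is shown to have finite index in a little group, with an explicit bound. The index need not be one: the fibre group of the figure eight knot is not a little group.
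\end{abstract}

\section{Introduction}

Let $V$ be a four dimensional real vector space with an inner product $\langle\,,\rangle$ of signature $(+,-,-,-)$, and let $G=\mathrm{PSL}(2,\C)$ be the identity component of its orthogonal group. A \emph{supertranslation} is a smooth real function on the forward light cone which is homogeneous of degree $1$. The rays of the cone form a sphere $S^2$, so the space $\cT$ of supertranslations is a copy of $C^\infty(S^2)$. We give it the usual nuclear topology. The \emph{Bondi--Metzner--Sachs group}, or BMS group, is $G\ltimes\cT$. The linear functions form a subspace $V\subset\cT$, and $G\ltimes V$ is the Poincar\'e group. An element $P$ of the continuous dual $\cP$ of $\cT$ is a \emph{supermomentum}, and
\[
G_P=\{g\in G\mid gP=P\}
\]
is its \emph{little group}. From $P$ and an irreducible unitary representation of $G_P$ one obtains by induction an irreducible unitary representation of the BMS group.\footnote{For the double cover of the BMS group one takes preimages in $\mathrm{SL}(2,\C)$.}

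For the Poincar\'e group there are four conjugacy classes of little groups. The BMS group was studied by McCarthy. With square integrable supertranslations the proper little groups are compact \cite{mc72}. With smooth ones there are many more. In 1975 McCarthy \cite{mc75} treated those which are finite or have positive dimension, and left the infinite discrete ones undetermined. Arcioni and Dappiaggi \cite[appendix A.2]{ad} single out this gap in the classification, and the recent account of Bekaert and Herfray \cite[\S3.3]{bh} keeps only the identity components of little groups. Our aim is to find out which discrete subgroups $\Gamma$ of $G$ occur.

The answer is theorem \ref{main}. If the limit set of $\Gamma$ is not $S^2$, then $\Gamma$ always occurs. For a lattice, let $d(\Gamma)$ be the number of cusps plus $\dim H^1(\Gamma,V)$. Then $\Gamma$ occurs exactly when $d(\Gamma)$ is positive and drops whenever $\Gamma$ is enlarged. These two statements cover all geometrically finite groups. Any other finitely generated $\Gamma$ has index at most $84|\chi(\Gamma)|$ in a little group. For the fibre groups of hyperbolic $3$-manifolds which fibre over the circle we again have an exact answer. Closed fibres always occur. For fibres with cusps the answer depends on the eigenvalues of the monodromy, and it is negative for the figure eight knot.

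For the remaining geometrically infinite groups, and for infinitely generated groups with limit set $S^2$, we prove a necessary and sufficient condition in terms of the linear space of invariant supermomenta. We are not able to evaluate it in general, so for these groups we have no explicit list.

Several of our tools are known. For closed hyperbolic manifolds, Lafontaine \cite{laf} identified $H^1(\Gamma,V)$ with the space of trace free Codazzi tensors; see also \cite{bf}. Invariant distributions and their relation to group cohomology were studied by Bunke and Olbrich for lattices \cite{bo} and by Olbrich for convex cocompact groups \cite{ol}. Our dimension count for lattices belongs to this theory. We prove it directly, because the same proof is needed for fibre groups. What we add is the passage from invariant vectors to exact stabilizers, and the treatment of geometrically infinite groups.

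The paper is laid out as follows. Section \ref{s2} turns supermomenta into eigenfunctions on hyperbolic space. In section \ref{s3} we state the theorem and prove its first part. Section \ref{s4} is about intersections of little groups. In section \ref{s5} we find the cohomology classes which come from supermomenta, and this settles the case of lattices. Section \ref{s6} finishes the proof, and section \ref{s7} works out the figure eight knot.

\section{Supermomenta}\label{s2}

Let $X=\{p\in V\mid \langle p,p\rangle=1,\ p_0>0\}$ be hyperbolic space, with base point $o$, and let $r(p)$ be the distance from $o$ to $p$. The group $G$ acts on functions by $(gu)(p)=u(g^{-1}p)$. A function is \emph{moderate} if it is $O(e^{kr})$ for some $k$. Let $\cE$ be the space of moderate real solutions of $\Delta u=3u$. We regard $v\in V$ as the element $p\mapsto\langle v,p\rangle$ of $\cE$. In upper half space coordinates $z=x+iy$, $t>0$,
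\begin{equation}\label{coords}
\Delta=t^2(\partial_x^2+\partial_y^2+\partial_t^2)-t\partial_t,\qquad
V=\mathrm{span}\Big\{\frac1t,\ \frac xt,\ \frac yt,\ \frac{|z|^2+t^2}{t}\Big\}.
\end{equation}

A supermomentum is \emph{soft} if it vanishes on $V$. Write $\cP_0$ for the space of these. Let $\cD$ be the continuous dual of the space of smooth functions of degree $-3$ on the cone. Integration over $S^2$ embeds $\cT$, and hence $V$, in $\cD$.

\begin{fact}\label{f1}
(a) The Poisson transform, which sends $\nu$ to the function $p\mapsto\nu(\langle p,\cdot\rangle^{-3})$, is a $G$-isomorphism of $\cD$ onto $\cE$ \cite[theorem 12.2]{vdbs}. It maps $V$ onto $V$.

(b) The operator $\Delta_{S^2}(\Delta_{S^2}+2)$ is a $G$-map $\cD\to\cP$ with kernel $V$ and image $\cP_0$. The $\mathrm{SO}(3)$-finite vectors of $\cP_0$ form an absolutely irreducible Harish-Chandra module. See \cite[chapter III]{ggv} and \cite[\S2.2]{bh}.
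\end{fact}

We therefore identify
\[
\cP_0=\cD/V=\cE/V,
\]
and write $[u]$ for the soft supermomentum given by $u\in\cE$. It has \emph{order at most $k$} if $u$ can be chosen to be $O(e^{kr})$.

For a smooth function $f$ on $X$ put $A(f)=\nabla^2f-f\,ds^2$.

\begin{fact}\label{f2}
(a) If $\Delta u=3u$, the mean of $u$ over the sphere of radius $R$ about $p$ is $u(p)\cosh R$. So a bounded solution is zero.

(b) The Green's function $e^{-2r}/(4\pi\sinh r)$ of $3-\Delta$ is integrable. Convolution with it commutes with $G$ and inverts $3-\Delta$ on the functions which are bounded together with all their derivatives.

(c) Along a unit speed geodesic $c$ we have $f''-f=A(f)(\dot c,\dot c)$. So $A(f)=0$ exactly when $f\in V$, and $f$ is moderate if $|A(f)|$ is moderate. \hfill$\square$
\end{fact}

A discrete subgroup $\Gamma$ of $G$ is of the \emph{first kind} if its limit set is $S^2$. Otherwise it is of the \emph{second kind}.

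Let $\Gamma$ be of the first kind. The normalizer of a proper nontrivial connected subgroup of $G$ preserves a point of $X$, a circle, or a set of one or two points of $S^2$. Hence a closed subgroup containing $\Gamma$ is either discrete or equal to $G$. In particular $\Gamma$ is Zariski dense in the real algebraic group $G$. So $V^\Gamma=0$, and every $\Gamma$-invariant supermomentum is soft. The $\mathrm{SO}(3)$-invariant supermomenta are the multiples of the round measure, which is not soft. Thus
\begin{equation}\label{discrete}
G_P\ \text{is discrete whenever}\ 0\ne P\in\cP^\Gamma .
\end{equation}
If $P=[u]$ is $\Gamma$-invariant, then $\gamma\mapsto\gamma u-u$ is a cocycle with values in $V$. Call its class $\kappa(P)$. We get an exact sequence
\begin{equation}\label{exact}
0\longrightarrow\cE^\Gamma\longrightarrow\cP^\Gamma\stackrel{\kappa}{\longrightarrow}H^1(\Gamma,V),
\end{equation}
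which is equivariant for the normalizer of $\Gamma$.

The next lemma is a standard construction \cite{sul}.

\begin{lem}\label{positive}
If $\Gamma$ is discrete and not cocompact, then $\cE^\Gamma$ contains a positive function.
\end{lem}

\proof Choose points $q_n$ whose orbits $\Gamma q_n$ recede from $o$. Sum the Green's functions with poles in $\Gamma q_n$. The sum converges, since the terms decay like $e^{-3r}$ and an orbit has $O(e^{2R})$ points in a ball of radius $R$. Normalize the sum to be $1$ at $o$. By Harnack's inequality a subsequence converges to a positive invariant solution, and every positive solution is moderate. \qed

\section{Classification of discrete little groups}\label{s3}

We need some definitions. Let $\Lambda$ be a torsion free lattice such that $M=X/\Lambda$ fibres over the circle with connected fibre. The fundamental group $F\subset\Lambda$ of the fibre is a \emph{fibre group}. It is \emph{closed} if $M$ is compact and \emph{cusped} otherwise. We have $\Lambda=F\rtimes\langle\psi\rangle$, and we call $\psi$ a \emph{monodromy}. A subgroup of $G$ which contains a fibre group with finite index is a \emph{virtual fibre group}. It is finitely generated, of the first kind, and of infinite covolume.

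\begin{lem}\label{comm}
(a) A subgroup of finite index in a fibre group is a fibre group. Commensurable fibre groups belong to commensurable lattices.

(b) A virtual fibre group $\Gamma$ has a normal fibre group $F$ of finite index, with a monodromy $\psi$ such that $\gamma\psi\gamma^{-1}\in\psi^{\pm1}F$ for all $\gamma\in\Gamma$.
\end{lem}

\proof A fibre group has finitely many subgroups of each index. So a subgroup of finite index is normalized by a power of $\psi$, and is the fibre group of a finite cover of $M$. If $F\subset\Lambda$ and $F'\subset\Lambda'$ are commensurable, then the normalizer of $F\cap F'$ is discrete and contains subgroups of finite index in both $\Lambda$ and $\Lambda'$. This gives (a). For (b), take $F$ normal in $\Gamma$. Its normalizer $N$ is a lattice containing $\Gamma$, and $\langle\psi\rangle$ has finite index in $N/F$. Replace $\psi$ by a power which generates a normal subgroup of $N/F$. \qed

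Let $\Gamma$ be a cusped virtual fibre group. Let $H^1_u(F,V)$ be the largest $\psi$-invariant subspace of $H^1(F,V)$ on which all complex eigenvalues of $\psi$ have absolute value $1$. Let $H^1_u(\Gamma,V)$ consist of the classes whose restriction to $F$ lies in it. Restriction to a subgroup of finite index is injective, so by lemma \ref{comm} this space does not depend on $F$ or $\psi$. Define
\[
d(\Gamma)=\begin{cases}
\dim H^1(\Gamma,V)+\text{number of cusps}&\text{for a lattice},\\
\dim H^1_u(\Gamma,V)&\text{for a cusped virtual fibre group}.
\end{cases}
\]
A \emph{finite extension} of $\Gamma$ is a subgroup of $G$ containing $\Gamma$ with finite index. We write $\chi$ for the rational Euler characteristic of a group.

\begin{thm}\label{main}
Let $\Gamma$ be a discrete subgroup of $G$.
\begin{itemize}
\item[1.] If $\Gamma$ is of the second kind, then it is a little group.
\item[2.] Let $\Gamma$ be a lattice or a cusped virtual fibre group. Then $\Gamma$ is a little group if and only if $d(\Gamma)>0$ and $d(\Gamma')<d(\Gamma)$ for every finite extension $\Gamma'\ne\Gamma$.
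\item[3.] If $\Gamma$ is a torsion free closed virtual fibre group, then it is a little group.
\item[4.] Let $\Gamma$ be finitely generated, of the first kind, and of infinite covolume. Then there is a smallest little group containing $\Gamma$, and the index of $\Gamma$ in it is at most $84|\chi(\Gamma)|$.
\item[5.] Let $\Gamma$ be any group of the first kind. Then $\Gamma$ is a little group if and only if there is a $k$ such that each $g\notin\Gamma$ moves some $\Gamma$-invariant supermomentum of order at most $k$.
\end{itemize}
\end{thm}

The first part needs only a Poincar\'e series. Let $|\gamma'(z)|$ denote the derivative in the spherical metric.

\begin{prop}\label{series}
Suppose that $\sum_{\gamma\in\Gamma}|\gamma'(z)|^3<\infty$ for all $z$ in an uncountable set $U\subset S^2$. Then $\Gamma$ is the little group of a soft supermomentum.
\end{prop}

\proof Identify $S^2$ with the section $\xi_0=1$ of the cone. Then finite measures on $S^2$ are elements of $\cD$, and $g\delta_z=|g'(z)|^3\delta_{gz}$. For $z\in U$ the sum $\nu_z=\sum_\gamma\gamma\delta_z$ is a finite, positive, $\Gamma$-invariant measure, whose atoms are the points of $\Gamma z$.

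Pick distinct $z_1,z_2,z_3\in U$, and let $\Gamma^*$ be the stabilizer in $G$ of the set $O=\Gamma z_1\cup\Gamma z_2\cup\Gamma z_3$. It contains $\Gamma$. It is countable, because an element of $G$ is determined by the images of three points. So there is a $z\in U\setminus O$ which is fixed by no element of $\Gamma^*$ other than $1$. Put
\[
\nu=\nu_{z_1}+\nu_{z_2}+\nu_{z_3}-\nu_z .
\]
Suppose that $g$ fixes the class of $\nu$ in $\cD/V$. Then the atomic measure $g\nu-\nu$ has a smooth density, so it is zero. Hence $g$ preserves the set $O$ of positive atoms and the set $\Gamma z$ of negative atoms. Thus $g\in\Gamma^*$ and $gz=\gamma z$ for some $\gamma\in\Gamma$. By the choice of $z$ we get $g=\gamma$. \qed

If $\Gamma$ is of the second kind, there is a disc in $S^2$ with pairwise disjoint translates. Their total area is finite, so $\sum|\gamma'(z)|^2$ converges for almost all $z$ in the disc. Then the sum of the cubes converges too. This proves part 1 of theorem \ref{main}.

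\section{Intersections of little groups}\label{s4}

In a general representation, the common stabilizer of two vectors need not be the stabilizer of a single vector. We show that this difficulty does not arise for the invariants of a group of the first kind. Throughout this section $\Gamma$ is such a group.

\begin{lem}\label{pencil}
Let $P,Q\in\cP^\Gamma$. Then $G_{P+sQ}=G_P\cap G_Q$ for all but countably many $s\in\R$.
\end{lem}

\proof This is clear if $P$ and $Q$ are linearly dependent, so assume that they are not. Let $\mathfrak g$ be the real Lie algebra of $G$, and let $U_2$ be the space of elements of degree at most $2$ in its enveloping algebra. \medskip

\noindent\textbf{Observation 1.} If $\alpha\in U_2$, $Y\in\mathfrak g$ and $\alpha P+YQ=0$, then $Y=0$. \medskip

The pairs $(\alpha,Y)$ which satisfy this equation form a $\Gamma$-invariant subspace of $U_2\oplus\mathfrak g$. By Zariski density it is $G$-invariant. So $(P,Q)$ lies in
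\[
L=\{(P',Q')\in\cP_0\oplus\cP_0\mid \alpha gP'+YgQ'=0\ \text{for all}\ g\in G\}.
\]
The space $L$ is weakly closed and $G$-invariant, and its $\mathrm{SO}(3)$-finite vectors are weakly dense in it. By fact \ref{f1}(b), either $L=\cP_0\oplus\cP_0$, or one nontrivial linear relation holds between $P'$ and $Q'$ throughout $L$. The second alternative is excluded by the independence of $P$ and $Q$. Taking $P'=0$ we see that $Y$ annihilates $\cP_0$. As $\mathfrak g$ is simple, $Y=0$. \medskip

\noindent\textbf{Observation 2.} The set $Z=\{(s,g)\mid g\in G_{P+sQ}\}$ is a countable union of connected real analytic submanifolds of $\R\times G$. \medskip

Write $P=[u]$, $Q=[v]$ and $A_s=A(u+sv)$. The tensor $A_s$ is real analytic on $X$. By fact \ref{f2}(c), $Z$ is the zero set of the real analytic function $\int_{r\le1}|gA_s-A_s|^2$. Such a set has a locally finite stratification by connected analytic submanifolds \cite{bm}. \medskip

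Discard the countably many values taken by $s$ on the strata where it is constant. On any other stratum we have $ds\ne0$ on a dense open set. At a point $(s_0,g_0)$ of this set take a curve $\sigma\mapsto(s_0+\sigma,\,g_0c(\sigma))$ in the stratum, with $c(0)=1$. Put $P'=P+s_0Q$. Then
\[
c(\sigma)(P'+\sigma Q)=g_0^{-1}(P'+\sigma Q).
\]
Differentiate twice at $\sigma=0$. The right hand side gives $0$, and the left hand side gives $\alpha P'+2c'(0)Q$ with $\alpha\in U_2$. Observation 1, applied to $P'$ and $Q$, shows that $c'(0)=0$. The velocities of such curves span the tangent space, so $g$ is constant on the stratum. This $g$ fixes $P+sQ$ for more than one $s$, and therefore fixes $P$ and $Q$. \qed

\begin{prop}\label{intersection}
For any set of $\Gamma$-invariant supermomenta of order at most $k$, the intersection of their little groups is a little group.
\end{prop}

\proof Since $G$ is second countable, we may assume that the set is a sequence $P_i=[u_i]$. Rescale so that $|u_i|\le2^{-i}e^{kr}$. For $s\in[0,1]^{\mathbb N}$ put $P(s)=[\sum s_iu_i]$. Let $B_i$ be the set of $s$ for which some $g$ in the open set $G\setminus G_{P_i}$ fixes $P(s)$. It is $\sigma$-compact. By lemma \ref{pencil} it meets each line in the direction of $s_i$ in a countable set. So by Fubini's theorem it has measure zero. For $s$ outside all the $B_i$ we have $G_{P(s)}=\bigcap G_{P_i}$. \qed

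Part 5 of theorem \ref{main} follows at once. From now on we write
\[
\widehat\Gamma=\bigcap_{P\in\cP^\Gamma}G_P .
\]
This group has the same invariant supermomenta as $\Gamma$, and it lies in every little group which contains $\Gamma$.

\begin{lem}\label{closure}
Suppose that $\Gamma$ has finite index in some little group. Then $\widehat\Gamma$ is a little group. Moreover, $\Gamma$ is a little group if and only if $\cP^{\Gamma'}\ne\cP^\Gamma$ for every finite extension $\Gamma'\ne\Gamma$.
\end{lem}

\proof Choose $P\in\cP^\Gamma$ with $[G_P:\Gamma]$ minimal. By lemma \ref{pencil} we have $G_P\subseteq G_Q$ for every $Q\in\cP^\Gamma$. So $G_P=\widehat\Gamma$. Each of the two conditions in the last statement says that $\widehat\Gamma=\Gamma$. \qed

\section{Cohomology classes of supermomenta}\label{s5}

Our next task is to find the image of $\kappa$. Let $\Lambda$ be a torsion free lattice, and let $F$ be either $\Lambda$ itself or a fibre group with $\Lambda=F\rtimes\langle\psi\rangle$. Choose disjoint cusp neighbourhoods $t\ge t_0$ in $M=X/\Lambda$. Let $\bar t$ be the $\Lambda$-invariant function which equals $t$ in these and $t_0$ elsewhere. As $\log\bar t$ is $1$-Lipschitz, $\bar t=O(e^r)$.

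If $F$ is a fibre group, there is a smooth $F$-invariant function $h$ with $\psi h=h+1$. The manifold $X/F$ has finitely many cusps, each of rank one. We rotate and scale the coordinates so that in each of them $F$ translates in the $y$ direction and $h=x$. This is possible after changing $h$ in the cusps of $M$, where $dh$ is cohomologous to a form with constant coefficients. Then $|dh|=O(\bar t\,)$. Hence $h=O(e^r)$, and $h=O(1+r)$ if $M$ is compact.

Let $\cC$ be the algebra of smooth complex functions $f$ on $X$ for which there is a $k$ such that $|\nabla^nf|=O(e^{kr})$ for every $n\ge0$. It is stable under $G$ and $\Delta$, and it contains $h$. By interior elliptic estimates it contains $\cE$.

\begin{lem}\label{solve1}
Let $\omega$ be a unitary character of $\Lambda$. Then $\Delta-3$ maps $\cC_\omega=\{f\in\cC\mid\lambda f=\omega(\lambda)f\ \text{for}\ \lambda\in\Lambda\}$ onto itself.
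\end{lem}

\proof Expand $f\in\cC_\omega$ in a cusp as a Fourier series in $z$, with frequencies shifted by $\omega$. The Euclidean derivatives of $f$ of order $n$ in $z$ are $O(t^{k-n})$. So the sum of the terms of nonzero frequency decays faster than any power of $t$, as do its derivatives. There remains a constant term $f_0(t)$, which is zero unless $\omega$ is trivial on the cusp group.

In the variable $\log t$ the equation $(\Delta-3)v=f_0$ reads $v''-2v'-3v=f_0$. Variation of constants gives a solution all of whose derivatives are bounded by multiples of one power of $t$. Cut it off near $t=t_0$, and do this in every cusp. We obtain $v\in\cC_\omega$ such that $f-(\Delta-3)v$ is bounded with all its derivatives. Now use fact \ref{f2}(b). \qed

\begin{lem}\label{solve2}
Let $F$ be a fibre group, and let $f\in\cC^F$ satisfy $(\psi-\mu)^nf=0$, where $\mu\ne0$.

(a) If $|\mu|=1$, then $f=(\Delta-3)w$ for some $w\in\cC^F$ with $(\psi-\mu)^nw=0$.

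(b) If $M$ is compact, then $f=(\Delta-3)w$ for some $w\in\cC^F$.
\end{lem}

\proof (a) We use induction on $n$, the case $n=0$ being trivial. By lemma \ref{solve1} there is a $v\in\cC^F$ with $\psi v=\mu v$ and $(\Delta-3)v=(\psi-\mu)^{n-1}f$. The function $w_1=h^{n-1}v/((n-1)!\,\mu^{n-1})$ satisfies $(\psi-\mu)^{n-1}w_1=v$. So $(\psi-\mu)^{n-1}$ kills $f-(\Delta-3)w_1$, and the induction hypothesis applies.

(b) This is the usual residue argument of Floquet theory. Write $\mu=e^{s_0}$. Then $f$ is a finite sum of terms $h^je^{s_0h}f_j$ with $f_j\in C^\infty(M)$. The operators $e^{-sh}(\Delta-3)e^{sh}$ form a holomorphic family of elliptic operators on $M$, which is invertible at $s=0$. By the analytic Fredholm theorem the inverse $R(s)$ is meromorphic on $\C$. Take
\[
w=\sum_j\ \mathop{\mathrm{Res}}_{s=s_0}\ \frac{j!\,e^{sh}R(s)f_j}{(s-s_0)^{j+1}} .
\]
It lies in $\cC^F$ because $h=O(1+r)$. \qed

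\begin{prop}\label{image}
If $\Gamma$ is a lattice or a closed virtual fibre group, then $\kappa$ maps $\cP^\Gamma$ onto $H^1(\Gamma,V)$. If $\Gamma$ is a cusped virtual fibre group, then the image of $\kappa$ is $H^1_u(\Gamma,V)$.
\end{prop}

\proof Take $F$ as above, normal and of finite index in $\Gamma$. Since $H^1(\Gamma,V)=H^1(F,V)^{\Gamma/F}$ and we can average over $\Gamma/F$, it is enough to treat $F$.

Suppose first that $F$ is a cusped fibre group, and let $P=[u]\in\cP^F$. Choose a parabolic $\lambda\in\Lambda\setminus F$. The distance from $o$ to $\lambda^no$ is $O(\log|n|)$. So on any compact set $\lambda^nu$ grows at most polynomially as $n\to\pm\infty$. The same is then true of the values of its cocycle on the generators of $F$, and hence of $\lambda^n\kappa(P)$. Therefore $\kappa(P)\in H^1_u(F,V)$.

We turn to the existence of supermomenta with a given class. The group $\Lambda$ acts linearly on the finite dimensional space $Z^1$ of cocycles $F\to V$ by $(\lambda\tau)(\gamma)=\lambda\tau(\lambda^{-1}\gamma\lambda)$. Identify $v\in V$ with the coboundary $\gamma\mapsto\gamma v-v$. Then $V$ is a submodule of $Z^1$, and the cocycle identity gives
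\[
\gamma\tau-\tau=\tau(\gamma)\qquad(\gamma\in F).
\]
The linear projections of $Z^1$ onto $V$ form an affine space. So a partition of unity on $M$ yields a smooth family $\Phi(p)$ of projections, with $\Phi(\lambda p)=\lambda\Phi(p)\lambda^{-1}$, which does not depend on $t$ high in the cusps. Put $f_\tau(p)=\langle\Phi(p)\tau,p\rangle$. Then $f_\tau$ is linear in $\tau$, and
\begin{equation}\label{ftau}
f_{\lambda\tau}=\lambda f_\tau,\qquad f_v=v\ \ (v\in V),\qquad \gamma f_\tau-f_\tau=\tau(\gamma)\ \ (\gamma\in F).
\end{equation}

Assume that the class $[\tau]$ lies in the asserted image. We check that $f_\tau$ is moderate. The tensor $A(f_\tau)$ depends only on $[\tau]$. Take a fundamental set for $\Lambda$ made of a compact set and finitely many sets $\{z\ \text{bounded},\ t\ge t_0\}$. On it $|A(f_\tau)|\le C\|[\tau]\|\,\bar t^{\,k}$, with $C$ and $k$ independent of $\tau$. If $F=\Lambda$, this bound holds everywhere. If $F$ is a fibre group, then (\ref{ftau}) gives
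\[
|A(f_\tau)|(p)\le C\,\|\psi^n[\tau]\|\ \bar t(p)^k\quad\text{for some $n$ with}\ |n|\le|h(p)|+C.
\]
In the closed case $\|\psi^n[\tau]\|$ grows at most exponentially and $h=O(1+r)$. In the cusped case it grows at most polynomially and $h=O(e^r)$. In all cases $f_\tau$ is moderate by fact \ref{f2}(c).

Convolve all the $f_\tau$ with a smooth radial kernel of compact support. By fact \ref{f2}(a) we can normalize the kernel so that it acts as the identity on $V$. Then (\ref{ftau}) still holds, and now $f_\tau\in\cC$. The map $[\tau]\mapsto(\Delta-3)f_\tau$ takes values in $\cC^F$ and commutes with $\Lambda$. If $F=\Lambda$, apply lemma \ref{solve1}. Otherwise split $[\tau]$ into generalized eigenvectors of $\psi$ and apply lemma \ref{solve2}. Taking real parts, we find a real $w\in\cC^F$ with $(\Delta-3)w=(\Delta-3)f_\tau$. Then $u=f_\tau-w$ lies in $\cE$, and $\gamma u-u=\tau(\gamma)$. \qed

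\begin{prop}\label{lattice}
If $\Gamma$ is a lattice, then $\dim\cP^\Gamma=d(\Gamma)$.
\end{prop}

\proof By (\ref{exact}) and proposition \ref{image} we must show that $\dim\cE^\Gamma$ is the number of cusps. As in the proof of lemma \ref{solve1}, in the $i$th cusp a function $u\in\cE^\Gamma$ differs by a bounded function from its constant term $a_it^3+b_it^{-1}$. If all $a_i$ vanish, then $u$ is bounded, hence zero. To obtain given numbers $a_i$, cut off the functions $a_it^3$ and correct their sum by a bounded function, using fact \ref{f2}(b). \qed

If $d(\Gamma)=0$, the only little group containing the lattice $\Gamma$ is $G$. If $d(\Gamma)>0$, then by (\ref{discrete}) the lattice lies in a discrete little group, necessarily with finite index. Lemma \ref{closure} now proves part 2 of theorem \ref{main} for lattices.

\begin{remark}
Both outcomes occur. Every maximal lattice with cusps is a little group. If a closed manifold $X/\Gamma$ contains an embedded two sided totally geodesic surface, then $H^1(\Gamma,V)\ne0$ \cite{jm}, so $\widehat\Gamma$ is a cocompact little group. On the other hand there are infinitely many closed hyperbolic $3$-manifolds with $H^1(\Gamma,V)=0$ \cite{kap,sca}. Their groups fix no nonzero supermomentum.
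\end{remark}

\section{Geometrically infinite groups}\label{s6}

In this section $\Gamma$ is finitely generated, of the first kind, and of infinite covolume. We need two facts from the theory of hyperbolic $3$-manifolds.

\begin{fact}\label{cover}
If $\Gamma$ has infinite index in a finitely generated discrete group $\Gamma'$, then $\Gamma'$ contains a torsion free fibred lattice whose fibre group has finite index in $\Gamma$.
\end{fact}

To see this, pass to a torsion free subgroup of finite index in $\Gamma'$. The manifold $X/\Gamma$ is tame \cite{agol,cg}. Its noncuspidal part has finitely many ends, and these are geometrically infinite because the limit set is $S^2$. A point in the thick part of $X/\Gamma'$ has infinitely many preimages, all in the thick part of $X/\Gamma$. So the covering is infinite to one on every neighbourhood of some end. The assertion is then the conclusion of Canary's covering theorem \cite{can}.

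\begin{fact}\label{hurwitz}
If $\Gamma'$ is a finite extension of $\Gamma$, then $[\Gamma':\Gamma]\le84|\chi(\Gamma)|$.
\end{fact}

Indeed, the orbifold $X/\Gamma'$ has a compact core $C$ \cite{fm}, which we may take without spherical boundary components. Then $\chi(\Gamma')=\frac12\chi(\partial C)$. Some component of $\partial C$ is not Euclidean, since $\Gamma'$ is nonelementary and has infinite covolume. A closed orientable hyperbolic $2$-orbifold has Euler characteristic at most $-1/42$. Thus $\chi(\Gamma)/[\Gamma':\Gamma]=\chi(\Gamma')\le-1/84$. \medskip

\noindent\textbf{Proof of part 4 of theorem \ref{main}.} By lemma \ref{closure} and fact \ref{hurwitz} it suffices to find one $P\in\cP^\Gamma$ with $[G_P:\Gamma]$ finite.

Let $0\ne P\in\cP^\Gamma$, and suppose that the index is infinite. The group $G_P$ is discrete by (\ref{discrete}). By fact \ref{hurwitz} it has a finitely generated subgroup containing $\Gamma$ with infinite index. So by fact \ref{cover} the group $\Gamma$ is a virtual fibre group. As $\cP^\Gamma\ne0$ by lemma \ref{positive}, we are done for all other $\Gamma$.

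Let $\Gamma$ be a virtual fibre group, with $F$ and $\psi$ as in lemma \ref{comm}(b). By the previous paragraph and lemma \ref{comm}(a), a little group which contains $\Gamma$ with infinite index contains $\psi^m$ for some $m>0$. If $u\in\cE^\Gamma$ and $\psi^m$ fixes $[u]$, then $\psi^mu-u\in V^F=0$. So we need a $u\in\cE^\Gamma$ which is fixed by no $\psi^m$ with $m>0$. \medskip

\noindent\textsc{Case} 1. $F$ is closed. Take $u$ from lemma \ref{positive}. If $\psi^mu=u$, then $u$ is bounded, which contradicts fact \ref{f2}(a). \medskip

\noindent\textsc{Case} 2. $F$ is cusped. Take a positive $e\in\cE^\Lambda$. We have $(\psi-1)^2(h^2e)=2e$, so $(\psi-1)^2$ kills $(\Delta-3)(h^2e)$. By lemma \ref{solve2}(a) there is a real $w$, killed by $(\psi-1)^2$, such that $u_1=h^2e-w$ lies in $\cE^F$. Put $D=\psi-2+\psi^{-1}$. Then $Du_1=2e>0$. On $F$-invariant functions $D$ commutes with $\Gamma$. So $u=\sum_{\gamma\in\Gamma/F}\gamma u_1$ lies in $\cE^\Gamma$ and has $Du>0$. If $\psi^mu=u$, then $\sum_{i=0}^{m-1}\psi^iDu=0$, which is impossible. \qed

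By part 4, lemma \ref{closure} applies to every virtual fibre group $\Gamma$. It remains to decide when a finite extension $\Gamma'\ne\Gamma$ has $\cP^{\Gamma'}=\cP^\Gamma$. Choose a fibre group $F\subseteq\Gamma$ which is normal and of finite index in $\Gamma'$. \medskip

\noindent\textbf{Proof of part 3 of theorem \ref{main}.} The centralizer of $F$ in $G$ is trivial. So by Nielsen realization \cite{ker} the group $\Gamma'/F$ acts faithfully on a closed surface $S$ with fundamental group $F$, and $\Gamma'$ is the group of all lifts to the universal cover. We have $H^0(S,V)=H^2(S,V)=0$.

The fixed set of an element $\gamma\ne1$ of $\Gamma'/F$ consists of points and circles. In the Lefschetz formula with coefficients in $V$ the circles contribute nothing, while an isolated point contributes the trace on $V$ of a lift of $\gamma$. For $g\in G$ the trace on $V$ is $|\mathrm{tr}\,g|^2\ge0$. Hence $\gamma$ has trace at most $0$ on $H^1(F,V)$. The trace is $0$ if $\gamma\in\Gamma/F$, since $\Gamma$ is torsion free and so $\gamma$ has no fixed points. Averaging traces gives
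\[
\dim H^1(\Gamma',V)\le\frac{4|\chi(S)|}{[\Gamma':F]}<\frac{4|\chi(S)|}{[\Gamma:F]}=\dim H^1(\Gamma,V).
\]
By proposition \ref{image} we get $\cP^{\Gamma'}\ne\cP^\Gamma$. \qed

For cusped groups we need a vanishing lemma. Its proof is a weighted estimate of Agmon's type.

\begin{lem}\label{vanish}
Let $F$ be a cusped fibre group and $u\in\cE^F$. If the mean of $u$ with respect to $y$ vanishes high in every cusp of $X/F$, then $u=0$.
\end{lem}

\proof Increase $t_0$ so that the means vanish for $t\ge t_0$. The function $\eta=|h|+\bar t$ is proper on $X/F$, and $|d\eta|\le C\bar t$. Let $\lambda\in\Lambda\setminus F$ be parabolic. A point $p$ of $X/F$ is moved into a fixed slab $|h|\le C$ by some $\lambda^n$ with $n=O(\eta(p))$. In this slab the distance to the base point is at most $\log\bar t+C$, and $\lambda^n$ moves the base point by $O(\log(2+|n|))$. Since $u$ is moderate, it is therefore bounded by a polynomial in $\eta$. Each slab $n\le h\le n+1$ has the same finite volume. So for every $\varepsilon>0$
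\[
I=\int_{X/F}\bar t^{\,2}e^{-2\varepsilon\eta}u^2<\infty .
\]
For $\delta>0$ put $\varphi=\max(e^{-\varepsilon\eta}-\delta,0)$. It has compact support, and integration by parts gives
\[
\int\big(|d(\varphi u)|^2+3\varphi^2u^2\big)=\int|d\varphi|^2u^2\le C^2\varepsilon^2I .
\]
In a cusp $\varphi$ does not depend on $y$, so $\varphi u$ has mean zero. Also $|d(\varphi u)|^2\ge t^2|\partial_y(\varphi u)|^2$. By Wirtinger's inequality the left hand side is at least $c\int\bar t^{\,2}\varphi^2u^2$, where $c>0$ does not depend on $\varepsilon$ or $\delta$. Letting $\delta\to0$ we find $cI\le C^2\varepsilon^2I$. For small $\varepsilon$ this forces $I=0$. \qed

\noindent\textbf{Proof of part 2 of theorem \ref{main} for cusped virtual fibre groups.} Let $S$ be the fibre, taken as a compact surface with boundary. Each boundary circle corresponds to a cusp of $X/F$, whose group is generated by a translation $\ell$ in the $y$ direction. By duality $H^2(S,\partial S;V)=H_0(S,V)=0$. So the restriction
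\begin{equation}\label{res}
H^1(F,V)\longrightarrow W=\bigoplus_{\text{cusps}}H^1(\langle\ell\rangle,V)
\end{equation}
is surjective. A power of $\psi$ acts on every cusp by a translation, hence unipotently on $W$. Therefore $H^1_u(F,V)$ already maps onto $W$.

By (\ref{coords}), the space $H^1(\langle\ell\rangle,V)=V/(\ell-1)V$ has the basis $x/t$, $(|z|^2+t^2)/t$. The stabilizer of the cusp in $\Gamma'$ consists of translations in the $y$ direction and possibly half turns. A translation acts on $H^1(\langle\ell\rangle,V)$ unipotently and with finite order, hence trivially. A half turn has the eigenvalues $1$ and $-1$. Give each cusp two \emph{sides}, $x\to+\infty$ and $x\to-\infty$. Translations fix them and half turns exchange them. Thus $W$ is isomorphic to the permutation representation of $\Gamma'/F$ on the set of all sides. In particular $d(\Gamma)>0$.

If $d(\Gamma')<d(\Gamma)$, then $\cP^{\Gamma'}\ne\cP^\Gamma$ by proposition \ref{image}. Suppose that $d(\Gamma')=d(\Gamma)$. Then $\Gamma$ and $\Gamma'$ have the same invariants in $H^1_u(F,V)$, hence in $W$. So they have the same orbits on the set of sides.

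Let $P\in\cP^\Gamma$ have average zero over $\Gamma'/F$. We must show that $P=0$. The class $\kappa(P)\in H^1_u(F,V)$ is $\Gamma$-invariant, hence $\Gamma'$-invariant, hence zero. So $P=[u]$ for a unique $u\in\cE^F$, which is $\Gamma$-invariant and has average zero over $\Gamma'/F$. Let $u_0$ be its mean with respect to $y$, a function defined high in the cusps of $X/F$. Given $\gamma'\in\Gamma'$ and a cusp, there is a $\gamma\in\Gamma$ such that $\gamma^{-1}\gamma'$ fixes a side of this cusp, and so acts on it by a translation in $y$. For $p$ in the cusp we get
\[
u_0(\gamma'p)=u_0(\gamma^{-1}\gamma'p)=u_0(p).
\]
Thus $u_0$ is $\Gamma'$-invariant and has average zero. So $u_0=0$, and $u=0$ by lemma \ref{vanish}. This completes the proof of theorem \ref{main}. \qed

\section{The figure eight group}\label{s7}

We apply the criterion to one group, to show that the index in part 4 of theorem \ref{main} can exceed $1$. Let $\zeta=(1-i\sqrt3)/2$, so that $\zeta^2=\zeta-1$. Put
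\[
\psi=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
a=\begin{pmatrix}1&-1\\\zeta&1-\zeta\end{pmatrix},\quad
b=\begin{pmatrix}1-\zeta&-1\\\zeta&1\end{pmatrix},\quad
j=\begin{pmatrix}1&i\sqrt3\\0&1\end{pmatrix}.
\]
The elements $\psi$ and $a\psi$ are Riley's generators of the group $\Lambda$ of the figure eight knot \cite{riley}. The knot complement fibres over the circle, and the fibre is a once punctured torus. Multiplying matrices gives the following relations in $G$:
\[
\psi b\psi^{-1}=a,\qquad \psi a\psi^{-1}=ab^{-1}a^2,\qquad
jbj^{-1}=ab^{-1}a^{-1},\qquad j^2=ab^{-1}a^{-1}b .
\]
The first two show that $F=\langle a,b\rangle$ is the commutator subgroup of $\Lambda$, that is, the fibre group. It is free on $a$ and $b$, and its cusp group is generated by $\ell=j^2$. Since $j$ commutes with $\psi$, the last two show that $j$ normalizes $F$ and acts as $-1$ on its abelianization. There $\psi$ has trace $3$ and determinant $1$, so $j\notin\Lambda$. Thus $\Gamma'=\langle F,j\rangle$ contains $F$ with index $2$.

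\begin{prop}
Every supermomentum fixed by $F$ is fixed by $j$. So neither the figure eight knot group nor its fibre group is a little group.
\end{prop}

\proof Identify a cocycle $\tau$ with the pair $(\tau(a),\tau(b))\in V\oplus V$. Then $\psi^{-1}$ acts on cocycles by
\[
\begin{pmatrix}\psi^{-1}(1+ab^{-1}+ab^{-1}a)&-\psi^{-1}ab^{-1}\\ \psi^{-1}&0\end{pmatrix}.
\]
This map has determinant $1$. We compute
\[
ab^{-1}=\begin{pmatrix}1+\zeta&\zeta\\\zeta^2&0\end{pmatrix},\qquad
ab^{-1}a=\begin{pmatrix}2\zeta&-\zeta\\\zeta^2&-\zeta^2\end{pmatrix}.
\]
So each of the matrices $\psi^{-1}$, $\psi^{-1}ab^{-1}$ and $\psi^{-1}ab^{-1}a$ has trace $2$, and hence trace $4$ on $V$. The trace on cocycles is therefore $12$.

The action is unipotent on the four dimensional space of coboundaries, and on the two dimensional quotient $W$ in (\ref{res}). It follows that the characteristic polynomial of $\psi^{-1}$ on $H^1(F,V)$ is
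\[
(s-1)^2(s^2-6s+1).
\]
The roots $3\pm2\sqrt2$ are not on the unit circle. So $H^1_u(F,V)$ maps isomorphically onto $W$, where the translation $j$ acts trivially. Hence $d(\Gamma')=d(F)=2$. By the proof of part 2 of theorem \ref{main}, $\cP^{\Gamma'}=\cP^F$. \qed

\end{document}
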